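\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{exa}[teor]{Example}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mK}{\mathcal K}
\newcommand{\mN}{\mathcal N}
\newcommand{\mU}{\mathcal U}
\newcommand{\ep}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\hf}{{\hat f}}
\newcommand{\W}{\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\di}{d}

\begin{document}
\title[Tracking of local attractors by compactness]
{Tracking of local attractors in systems with two time scales:
a short proof by compactness}
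\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
N\'u\~nez, Obaya and Rodr\'{\i}guez have shown that, for small $\ep$, the
solutions of $dx/dt=f(t/\ep,t,x)$ which start in the basin of a local attractor
of the averaged skewproduct flow track its inflated fibers on a whole
half-line, and the fibers themselves if these vary continuously. We give a short
self-contained proof of this theorem under the original hypotheses. It consists
of one inequality for difference quotients and one passage to the limit at a
first exit time. The uniform finite-time averaging theorem, the truncation of
the vector field and the induction on which the original proof rests are not
needed. The argument also covers vector fields which are not Lipschitz, and
attractors of a single process.
\end{abstract}
\maketitle

\section{Introduction}
Let $\ep>0$ be small, and let the state $x\in\R^n$ obey the law
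\begin{equation}\label{eq:fast}
 \frac{dx}{d\tau}=\ep\,f(\tau,\ep\tau,x)\,,
\end{equation}
in which time enters at two different speeds. Taking the slow time $t=\ep\tau$
as independent variable gives
\begin{equation}\label{eq:slow}
 \frac{dx}{dt}=f(t/\ep,t,x)\,.
\end{equation}
If $f$ is replaced by its mean $\hf$ with respect to the first argument, the
parameter disappears, and one is left with the averaged system
\begin{equation}\label{eq:av}
 \frac{dz}{dt}=\hf(t,z)\,.
\end{equation}
This system is still nonautonomous, and its attractors are naturally defined
for the skewproduct flow over the hull of $\hf$. The main result of N\'u\~nez,
Obaya and Rodr\'{\i}guez in \cite{nor}, Theorem 4.2 there, says that such a
local attractor controls the solutions of \eqref{eq:slow} starting in its basin
for all sufficiently large times, with an error that vanishes with $\ep$. The
purpose of this paper is to prove that theorem, in full, by a simpler method.

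Averaging on bounded intervals of slow time is classical: see Sanders {\em et
al.}~\cite{svm} and, for averages which depend on the slow time, Artstein
\cite{art10}. Its extension to a half-line requires some attraction. The case of
an exponentially stable equilibrium is the theorem of Eckhaus and
S\'anchez-Palencia \cite[Theorem 5.5.1]{svm}, and related results on practical
stability are due to Teel {\em et al.}~\cite{tpa}. The proof in \cite{nor},
the only earlier one that we know for the present theorem, follows the
scheme of Eckhaus and S\'anchez-Palencia. It starts from a finite-time averaging
theorem, uniform in the initial time and state, which is established in the
separate paper \cite{note}. The vector field is truncated to fit the hypotheses
of that theorem. An induction over overlapping time windows then restarts the
averaged solution in each window, and checks each time that the truncation has
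had no effect.

Our proof has none of these three components, and it requires no estimate of
how fast two solutions separate. It has two steps. First, a difference quotient
of a solution of \eqref{eq:slow} is already a mean of $f$ over a long interval
of fast time. Letting $\ep$ tend to $0$, and only afterwards the increment,
shows that limits of bounded pieces of solutions are pieces of orbits of the
skewproduct flow. Second, we measure at time $t$ the distance from the solution
to the set formed by the attractor {\em and\/} the current point of the averaged
orbit. This distance starts at $0$. If it reached a fixed small level for a
sequence $\ep_k\to0$, the first times at which it did so could neither stay
bounded nor tend to infinity. This single contradiction gives global existence,
the approach to the attractor and the permanence near it.

The ideas behind both steps have a history. Treating averaging as a passage to
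the limit in a compact family of solutions goes back to Krasnosel'skii and Krein
\cite{kk}. Recognizing the averaged equation from increments over short steps is
the principle of the stroboscopic method, used in nonstandard form by Lakrib and
Sari \cite{ls} to dispense with Lipschitz conditions. Translating solutions in
time and taking limits is the method of limiting equations of Sell \cite{sell}
and Artstein \cite{art78}, and sequential arguments which look back a fixed time
appear in the work of Antoci and Prizzi \cite{ap} and Prizzi \cite{pri} on
averaging for parabolic equations. Our contribution is the arrangement of these
ideas, through inequality \eqref{eq:key} and the function \eqref{eq:Delta}, into
a direct proof. No result on averaging or on persistence of attractors is
quoted in it. The argument gives no explicit threshold for $\ep$; the theorem
does not assert one either.

Section \ref{sec:2} contains the hypotheses and definitions needed to state the
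theorem. The entire proof is in Section \ref{sec:3}. Section \ref{sec:4}, which
is not needed for that proof, gives two further uses of the same argument.

\section{Hypotheses, hull and local attractors}\label{sec:2}
The setting is that of \cite{nor}. We write $\R_+:=[0,\infty)$, and
$\bar\mB_r$ for the closed Euclidean ball of $\R^n$ with center $0$ and radius
$r$. A {\em modulus of continuity\/} is a nondecreasing map
$\theta\colon\R_+\to[0,\infty]$ with $\theta(h)\to0$ as $h\to0^+$.

\subsection{The conditions on $f$}
The map $f\colon\R_+\times\R\times\R^n\to\R^n$ satisfies the following
conditions for every $r>0$.
\begin{itemize}
\item[\bf f1] On $\R_+\times\R\times\bar\mB_r$, the map $f$ is continuous and
 $|f|$ is bounded by a constant $M_r$.
\item[\bf f2] There are a modulus of continuity $\theta_r$ and a constant
 $L_r$ such that, on the same set,
 \[
  |f(\tau,t_1,x_1)-f(\tau,t_2,x_2)|\le\theta_r(|t_1-t_2|)+L_r|x_1-x_2|\,.
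 \]
\item[\bf f3] The mean $\hf(t,x):=\lim_{T\to\infty}\frac1T\int_0^Tf(s,t,x)\,ds$
 exists for all $(t,x)$.
\item[\bf f4] The mean is uniform: $\gamma_r(T)\to0$ as $T\to\infty$, where
 \[
  \gamma_r(T):=\sup_{(\tau,t,x)\in\R_+\times\R\times\bar\mB_r}
  \left|\frac1T\int_\tau^{\tau+T}f(s,t,x)\,ds-\hf(t,x)\right|.
 \]
\end{itemize}
Given $\hat x\in\R^n$, we denote by $x_\ep$ the maximal forward solution of
\eqref{eq:slow} with $x_\ep(0)=\hat x$. By the usual continuation theorem, it is
defined on all of $\R_+$ if it is bounded.

\subsection{The skewproduct flow}
For a continuous map $\w\colon\R\times\R^n\to\R^n$, set
$(\w{\cdot}s)(t,x):=\w(s+t,x)$. The {\em hull\/} $\W$ of $\hf$ is the closure of
$\{\hf{\cdot}s\mid s\in\R\}$ for the topology of uniform convergence on compact
sets. The inequalities in {\bf f1} and {\bf f2} pass to $\hf$, and then to every
$\w\in\W$. Hence $\W$ is a compact metric space, whose distance we call
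$\di_\W$, and $(s,\w)\mapsto\w{\cdot}s$ is a continuous flow on it. For
$\w\in\W$, the problem $dz/dt=\w(t,z)$, $z(0)=x$ has a unique maximal solution
$v(t;\w,x)$, and
\[
 \pi_t(\w,x):=(\w{\cdot}t,\,v(t;\w,x))
\]
is a continuous local flow on $\W\times\R^n$. These are the standard facts of the
hull construction: see \cite[Chapters III and IV]{sell}. The distance between
$(\w_1,x_1)$ and $(\w_2,x_2)$ is $\max(\di_\W(\w_1,\w_2),|x_1-x_2|)$, and $\dist$
denotes the distance from a point to a set.

\subsection{Local attractors and their fibers}
We say that $\mA$ {\em attracts\/} a set $\mC\subseteq\W\times\R^n$ if
$\pi_t(q)$ exists for all $t\ge0$ and $q\in\mC$, and
$\sup_{q\in\mC}\dist(\pi_t(q),\mA)\to0$ as $t\to\infty$.

\begin{defi}\label{def:attr}
A nonempty compact invariant set $\mA\subset\W\times\R^n$ is a {\em local
attractor\/} if, for some $\mu>0$, it attracts the compact set
\[
 \mN:=\text{closure}\,\{q\in\W\times\R^n\mid\dist(q,\mA)<\mu\}\,.
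\]
Its {\em basin\/} $\mU_\mA$ is the union of the open sets all of whose compact
subsets are attracted by $\mA$.
\end{defi}

In particular, $\mA$ attracts each point of $\mU_\mA$. This is the only property
of the basin that we will use. For $\w\in\W$ and $\delta\ge0$, the {\em fiber\/}
and the {\em inflated fiber\/} of $\mA$ over $\w$ are
\[
 \mA_\w:=\{x\in\R^n\mid(\w,x)\in\mA\}\qquad\text{and}\qquad
 \mA_\w^{[\delta]}:=\bigcup_{\di_\W(\w,\bar\w)\le\delta}\mA_{\bar\w}\,.
\]

\section{The tracking theorem}\label{sec:3}
We first identify the limits of bounded pieces of solutions of \eqref{eq:slow}.
The initial times $s_k$ in the statement need not be bounded.

\begin{lema}\label{lem:limit}
Assume {\bf f1}--{\bf f4}. Let $\ep_k\to0^+$, let $0\le s_k\le t_k$ with
$t_k-s_k\to T<\infty$, and let $x_k\colon[s_k,t_k]\to\bar\mB_r$ solve
\eqref{eq:slow} for $\ep=\ep_k$, with $r$ independent of $k$. Set
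$p_k(t):=(\hf{\cdot}t,x_k(t))$. If $p_k(s_k)\to q$, then $\pi_T(q)$ exists and
$p_k(t_k)\to\pi_T(q)$ along a subsequence.
\end{lema}

\begin{proof}
We write $q=(\w,x)$ and omit the index $r$. The maps
$y_k(t):=x_k(\min(s_k+t,t_k))$, defined for $t\ge0$, are uniformly bounded and
$M$-Lipschitz. By the Arzel\`a--Ascoli theorem we may assume that they converge,
uniformly on compact sets, to a continuous map $y$. Note that $y(0)=x$.

Fix $t\ne t'$ in $[0,T)$, and put $h:=|t'-t|$. For large $k$,
\[
 \frac{y_k(t')-y_k(t)}{t'-t}=\frac{1}{t'-t}\int_t^{t'}
 f\Big(\frac{s_k+u}{\ep_k},\,s_k+u,\,y_k(u)\Big)\,du\,.
\]
Freezing the last two arguments of $f$ at $u=t$ changes the right-hand side by
at most $\theta(h)+LMh$. What remains is the mean of $f(\cdot,s_k+t,y_k(t))$ over
an interval of $\R_+$ of length $h/\ep_k$. Therefore,
\begin{equation}\label{eq:key}
 \left|\frac{y_k(t')-y_k(t)}{t'-t}-(\hf{\cdot}s_k)(t,y_k(t))\right|
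 \le\theta(h)+LMh+\gamma(h/\ep_k)\,.
\end{equation}
Let $k\to\infty$. Since $\hf{\cdot}s_k\to\w$ uniformly on compact sets,
\[
 \left|\frac{y(t')-y(t)}{t'-t}-\w(t,y(t))\right|\le\theta(h)+LMh\,.
\]
Now let $t'\to t$ to get $y'(t)=\w(t,y(t))$ on $[0,T)$. As $y$ is continuous at
$T$, it solves this equation on $[0,T]$, and so $y(T)=v(T;\w,x)$. Hence
\[
 p_k(t_k)=\big((\hf{\cdot}s_k){\cdot}(t_k-s_k),\,y_k(t_k-s_k)\big)
 \longrightarrow(\w{\cdot}T,y(T))=\pi_T(q)\,.\qedhere
\]
\end{proof}

The next statement is \cite[Theorem 4.2]{nor}.

\begin{teor}\label{teor:main}
Assume {\bf f1}--{\bf f4}. Let $\mA$ be a local attractor for $\pi$ which
projects onto $\W$, and let $(\hf,\hat x)\in\mU_\mA$.
\begin{itemize}
\item[\rm(i)] Given $\sigma>0$ and $\delta>0$, there are $t_0>0$ and $\ep_0>0$
 such that, for $0<\ep<\ep_0$, the solution $x_\ep$ is defined on $\R_+$ and
 \[
  \dist\big(x_\ep(t),\,\mA^{[\delta]}_{\hf{\cdot}t}\big)\le\sigma
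  \qquad\text{for all }t\ge t_0\,.
 \]
 Equivalently, the solution $\tau\mapsto x_\ep(\ep\tau)$ of \eqref{eq:fast} is
 defined on $\R_+$ and lies within distance $\sigma$ of
 $\mA^{[\delta]}_{\hf{\cdot}\ep\tau}$ for all $\tau\ge t_0/\ep$.
\item[\rm(ii)] If $\w\mapsto\mA_\w$ is continuous for the Hausdorff distance,
 then {\rm(i)} holds with $\delta=0$ as well.
\end{itemize}
\end{teor}

\begin{proof}
(i) Let $\mu$ and $\mN$ be as in Definition \ref{def:attr}. Write
$p(t)=(\hf{\cdot}t,z(t)):=\pi_t(\hf,\hat x)$, which exists for $t\ge0$ and
satisfies $\dist(p(t),\mA)\to0$ as $t\to\infty$. On the domain of $x_\ep$, define
$p_\ep(t):=(\hf{\cdot}t,x_\ep(t))$ and
\begin{equation}\label{eq:Delta}
 \Delta_\ep(t):=\dist\big(p_\ep(t),\,\mA\cup\{p(t)\}\big)
 =\min\big(\dist(p_\ep(t),\mA),\;|x_\ep(t)-z(t)|\big)\,.
\end{equation}
This function is continuous and $\Delta_\ep(0)=0$. By the triangle inequality,
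\begin{equation}\label{eq:tri}
 \dist(p_\ep(t),\mA)\le\Delta_\ep(t)+\dist(p(t),\mA)\,.
\end{equation}
The last term is bounded on $\R_+$. So there is $r$, independent of $\ep$ and
$t$, such that $|x_\ep(t)|\le r$ whenever $\Delta_\ep(t)\le\mu$.

Fix $\rho\in(0,\mu)$ with $2\rho\le\min(\sigma,\delta)$. We claim that there is
$\ep_0>0$ such that
\begin{equation}\label{eq:claim}
 \Delta_\ep<\rho\quad\text{on the whole domain of $x_\ep$}
 \qquad\text{if }\;0<\ep<\ep_0\,.
\end{equation}
Otherwise, there are $\ep_k\to0^+$ and first times $t_k$ with
$\Delta_{\ep_k}(t_k)=\rho$. Then $x_{\ep_k}$ maps $[0,t_k]$ into $\bar\mB_r$.
After passing to a subsequence, one of two cases occurs.

\smallskip
{\em Case $t_k\to T<\infty$.} Lemma \ref{lem:limit} with $s_k=0$ gives
$x_{\ep_k}(t_k)\to z(T)$ along a subsequence. Since also $z(t_k)\to z(T)$, this
contradicts $|x_{\ep_k}(t_k)-z(t_k)|\ge\rho$.

\smallskip
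{\em Case $t_k\to\infty$.} Choose $T>0$ with $\dist(\pi_T(q),\mA)<\rho$ for all
$q\in\mN$, and put $s_k:=t_k-T$, so that $s_k\to\infty$. Since
$\Delta_{\ep_k}(s_k)\le\rho<\mu$, inequality \eqref{eq:tri} shows that
$p_{\ep_k}(s_k)\in\mN$ for large $k$. So we may assume that
$p_{\ep_k}(s_k)\to q\in\mN$. Lemma \ref{lem:limit} gives
$p_{\ep_k}(t_k)\to\pi_T(q)$ along a subsequence, and this contradicts
$\dist(p_{\ep_k}(t_k),\mA)\ge\rho$.

\smallskip
Thus \eqref{eq:claim} holds. For $0<\ep<\ep_0$, the solution $x_\ep$ is then
bounded, and hence defined on $\R_+$. Take $t_0>0$ with $\dist(p(t),\mA)\le\rho$
for $t\ge t_0$. For such $t$, \eqref{eq:tri} and \eqref{eq:claim} provide
$(\w,a)\in\mA$ with $\di_\W(\hf{\cdot}t,\w)<2\rho\le\delta$ and
$|x_\ep(t)-a|<2\rho\le\sigma$. Since $a\in\mA^{[\delta]}_{\hf{\cdot}t}$, this
proves (i).

\smallskip
(ii) The fiber map is uniformly continuous, because $\W$ is compact. So there is
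$\delta>0$ such that, for all $\w\in\W$, every point of $\mA_\w^{[\delta]}$ is
within distance $\sigma/2$ of $\mA_\w$. It suffices to apply (i) to $\sigma/2$
and this $\delta$.
\end{proof}

\begin{nota}
Since $\rho$ can be taken arbitrarily small, we have proved that
$\sup_{t\ge0}\Delta_\ep(t)\to0$ as $\ep\to0^+$. This also describes the initial
transient: at every time $t\ge0$, the solution is close to the averaged solution
or to the attractor. The alternative cannot be dropped, since $|x_\ep-z|$ need
not tend to $0$ uniformly on $\R_+$: see \cite[Example 5.3]{nor}.
\end{nota}

\section{Scope of the argument}\label{sec:4}
\subsection{Vector fields which are not Lipschitz}
The constant $L_r$ enters the proof only as part of a modulus of continuity and
as a guarantee of uniqueness. This leads to the following extension.

\begin{prop}\label{prop:nonlip}
Replace the inequality in {\bf f2} by
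\[
 |f(\tau,t_1,x_1)-f(\tau,t_2,x_2)|\le\theta_r(|t_1-t_2|+|x_1-x_2|)\,,
\]
and assume that the initial value problems for $dz/dt=\w(t,z)$, $\w\in\W$, have
unique solutions. Then Theorem {\rm\ref{teor:main}} holds for every maximal
forward solution of \eqref{eq:slow} with value $\hat x$ at $t=0$, and $t_0$ and
$\ep_0$ do not depend on the choice of this solution.
\end{prop}

\begin{proof}
The map $\hf$ is still bounded and uniformly continuous on each set
$\R\times\bar\mB_r$, so $\W$ is compact, and $\pi$ is well defined by the assumed
uniqueness. In the proof of Lemma \ref{lem:limit}, the bound $\theta(h)+LMh$
becomes $\theta((1+M)h)$. In the proof of \eqref{eq:claim}, we take as
$x_{\ep_k}$ any solution for which the inequality fails. Nothing else changes.
\end{proof}

\begin{exa}
Let $f(\tau,t,x):=\sin t-x+|x|^{1/2}\cos\tau$, for which {\bf f2} fails at
$x=0$. The hull of $\hf(t,x)=\sin t-x$ is a circle. The periodic solution
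$a(t):=(\sin t-\cos t)/2$ of \eqref{eq:av} gives the attractor
$\{(\hf{\cdot}s,a(s))\mid s\in\R\}$, whose basin is $\W\times\R$ and whose fibers
are points varying continuously. By Proposition \ref{prop:nonlip}, for all
$\hat x$ and $\sigma>0$ there is $t_0$ such that $|x_\ep(t)-a(t)|\le\sigma$ for
$t\ge t_0$ if $\ep$ is small, although $a$ crosses $0$ infinitely often.
\end{exa}

\subsection{Attractors of a single process}
Now let $f$ be given only for $t\ge0$, and satisfy {\bf f1}--{\bf f4} there. Let
$z(t;s,x)$ be the solution of \eqref{eq:av} with value $x$ at time $s\ge0$. A
{\em uniform local attractor\/} is a family $\{\mK_t\mid t\ge0\}$ of nonempty
compact subsets of $\R^n$ with $\mK_t=z(t;0,\mK_0)$ for which there is $\mu>0$
with the following property: if $s\ge0$ and $\dist(x,\mK_s)\le\mu$, then
$z(t;s,x)$ exists for $t\ge s$, and $\dist(z(s+T;s,x),\mK_{s+T})\to0$ as
$T\to\infty$, uniformly in these $s$ and $x$.

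\begin{teor}\label{teor:process}
Let $\{\mK_t\mid t\ge0\}$ be a uniform local attractor with bounded union, let
$\dist(\hat x,\mK_0)\le\mu$, and put $z(t):=z(t;0,\hat x)$. Then $x_\ep$ is
defined on $\R_+$ for small $\ep$, and
\[
 \lim_{\ep\to0^+}\,\sup_{t\ge0}\,
 \dist\big(x_\ep(t),\,\mK_t\cup\{z(t)\}\big)=0\,.
\]
\end{teor}

\begin{proof}
Setting $f(\tau,t,x):=f(\tau,0,x)$ for $t<0$ preserves {\bf f1}--{\bf f4}, so
Lemma \ref{lem:limit} is available. Let $\Delta_\ep(t)$ now be the distance in
the statement. It vanishes at $t=0$, and it is continuous because $\mK_0$ is
compact and $\mK_t=z(t;0,\mK_0)$. Since $\dist(z(t),\mK_t)\to0$, the map $z$ is
bounded on $\R_+$, and so $\Delta_\ep(t)\le\mu$ again implies $|x_\ep(t)|\le r$
for a fixed $r$. It suffices to prove \eqref{eq:claim} for each $\rho\in(0,\mu)$.
If it fails, we define $\ep_k$ and $t_k$ as before, and exclude the case
$t_k\to T<\infty$ in the same way.

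Assume that $t_k\to\infty$. Choose $T>0$ such that
$\dist(z(s+T;s,x),\mK_{s+T})\le\rho/2$ whenever $\dist(x,\mK_s)\le\mu$, and put
$s_k:=t_k-T$ and $\xi_k:=x_{\ep_k}(s_k)$. For large $k$,
\[
 \dist(\xi_k,\mK_{s_k})\le\rho+\dist(z(s_k),\mK_{s_k})\le\mu\,,
\]
and hence $\dist(z(t_k;s_k,\xi_k),\mK_{t_k})\le\rho/2$. We may assume that
$(\hf{\cdot}s_k,\xi_k)\to q$. Along a subsequence,
$(\hf{\cdot}t_k,x_{\ep_k}(t_k))$ tends to $\pi_T(q)$ by Lemma \ref{lem:limit},
and so does $(\hf{\cdot}t_k,z(t_k;s_k,\xi_k))=\pi_T(\hf{\cdot}s_k,\xi_k)$ by the
continuity of $\pi$. This contradicts $\dist(x_{\ep_k}(t_k),\mK_{t_k})\ge\rho$.
\end{proof}

Since $\dist(z(t),\mK_t)\to0$, Theorem \ref{teor:process} contains
\cite[Theorem 6.2]{nor}. If $z$ is bounded and uniformly asymptotically stable,
the choice $\mK_t=\{z(t)\}$ gives $\sup_{t\ge0}|x_\ep(t)-z(t)|\to0$, which is
\cite[Corollary 6.4]{nor}.

\end{document}
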